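# The SU(N) Fermi-Hubbard model on bipartite lattices: from the two-site Lipkin-Meshkov-Glick transition to the phase boundary in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** On two sites, the attractive SU(N) Fermi-Hubbard model has a Lipkin-Meshkov-Glick transition that becomes sharp only at infinite $N$. We prove that on half-filled bipartite lattices of equivalent sites, in dimension $d\ge2$, it becomes a phase transition at large but finite $N$, and we locate it from both sides. Let $g=-NU$, and let $\chi_0$ be the free staggered susceptibility per flavor. For $g\chi_0<1$, the staggered susceptibility equals $\chi_0/(1-g\chi_0)$ up to $O(\sqrt{\ln N/N})$, uniformly in the volume. This holds at every positive temperature, and in the ground state of band insulators. For $g\chi_0>1$, there is charge-density-wave long-range order. Hence $NU_c\to-1/\chi_0$, with the infinite-volume limit taken first. The result covers the square, cubic and honeycomb lattices at positive temperature, and gives the limiting quantum critical point of coupled dimers in closed form. We also obtain the leading entanglement entropy of one site at every coupling.

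---

*Introduction.* The Fermi-Hubbard model (FHM) with $N$ flavors and SU(N) symmetry describes alkaline-earth atoms in optical lattices, where $N$ reaches 10 [1]. Shielded molecules could raise this number to 36 [2].

For two sites with hopping $t_0$, Nataf [3] mapped the FHM onto the Lipkin-Meshkov-Glick (LMG) model [4] and found a second order quantum phase transition (QPT) at $U_c=-2t_0/N$. Herviou, Campan and Nataf [5] then treated small rings holding $N$ particles, at zero and positive temperature, by large-$N$ expansions and exact diagonalization. In both works the number of sites is fixed, and the singularity comes from $N\to\infty$.

On an extended lattice the volume goes to infinity at fixed $N$. Estimates with a small error per site do not control this order of limits: rare domain walls can destroy order, and a small order parameter need not vanish.

A charge density wave is expected at half filling from mean-field and numerical studies [6–8]. It has been proved for sublattices of macroscopically different sizes [9], and for $N=2$ at strong coupling [10]. For Euclidean Gross-Neveu models with many flavors, the ordered phase has been controlled by cluster expansions [11] and by reflection positivity [12]. These results concern the ordered side and do not locate a phase boundary.

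In this letter we control both sides, up to any fixed distance from the mean-field boundary, without cluster expansions or reflection positivity. After stating the results we derive a free energy bound, treat the normal and the symmetry broken phases, and compute the entanglement entropy.

*The SU(N) FHM on a bipartite lattice.* Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L$ even, and $\varepsilon_x=(-1)^{x_1+\dots+x_d}$. The hopping matrix $t=(t_{xy})$ is real and symmetric, couples only nearest neighbors, and has period 2 in each direction. We assume that all sites are equivalent: any site can be mapped to any other by a lattice isometry that preserves $t$ up to sign changes $c_x\to\pm c_x$. Examples are the hypercubic, $\pi$-flux and honeycomb (brick-wall) lattices, and columnar arrays of dimers.

With $E_{xy}=\sum_{\sigma=1}^Nc^\dagger_{x\sigma}c_{y\sigma}$ and $U=-g/N<0$, the Hamiltonian is

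$$
H=K+\frac U2\sum_x\Big(E_{xx}-\frac N2\Big)^2=K-\frac{gN}2\sum_xm_x^2,\tag{1}
$$

where $K=-\sum_{x,y}t_{xy}E_{xy}$ and $m_x=\varepsilon_x(E_{xx}/N-1/2)$. Brackets denote the Gibbs state on the full Fock space at temperature $T=1/\beta$. The case $T=0$ means the limit $T\to0$ at fixed $L$. The particle-hole transformation $c_{x\sigma}\to\varepsilon_xc^\dagger_{x\sigma}$ preserves $H$ and reverses every $m_x$, so the mean filling is one half. The staggered susceptibility is $\chi=\partial_h\langle m_x\rangle|_{h=0}$ for the Hamiltonian $H-hN\sum_xm_x$.

Let $\nu$ be the normalized density of states of $t$ on $\mathbb Z^d$, and define

$$
\chi_\Delta=\int d\nu(e)\,\frac{\tanh(\sqrt{e^2+\Delta^2}/2T)}{2\sqrt{e^2+\Delta^2}}.\tag{2}
$$

Set $\Delta=0$ if $g\chi_0\le1$. Otherwise let $\Delta>0$ solve $g\chi_\Delta=1$. We write $m_*=\Delta/g$ and $\delta_N=\sqrt{\ln N/N}$.

**Theorem.** Fix $t$, $T\ge0$ and $g>0$. There are constants $C$ and $N_0$ such that the following hold for every $N\ge N_0$ and all sufficiently large even $L$.

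**(a)** At every coupling, $\langle(m_x^2-m_*^2)^2\rangle\le C\delta_N^2$.

**(b)** Suppose that $g\chi_0<1$, and that either $T>0$ or zero lies outside the spectrum of $t$ on $\mathbb Z^d$. Then

$$
\Big|\chi-\frac{\chi_0}{1-g\chi_0}\Big|\le C\delta_N,\qquad\sum_y\langle m_xm_y\rangle\le\frac CN.\tag{3}
$$

The constants are uniform for $0<g\le g_1$ whenever $g_1\chi_0<1$.

**(c)** Suppose that $g\chi_0>1$, that $d\ge2$, and that the bonds with $t_{xy}\ne0$ connect $\mathbb Z^d$. Then, for $L$ a multiple of a fixed integer $\ell$,

$$
|\langle m_xm_y\rangle-m_*^2|\le C\delta_N\qquad\text{for all }x,y\in\Lambda.\tag{4}
$$

Define $U_c(N,T)$ as the supremum of the $U<0$ for which $\limsup_L|\Lambda|^{-2}\sum_{x,y}\langle m_xm_y\rangle>0$. On a connected lattice with $d\ge2$, at $T>0$ or for a gapped $t$, parts (b) and (c) give

$$
\lim_{N\to\infty}NU_c(N,T)=-\frac1{\chi_0(T)}.\tag{5}
$$

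For isolated dimers at $T=0$, one has $\chi_0=1/(2t_0)$, and (a) recovers the LMG transition of Ref. [3]. Now arrange the dimers in columns on the square lattice, with hopping $0<t_1<t_0/3$ on all other bonds. The bands $\pm|t_0+t_1e^{ik}|+2t_1\cos k'$ avoid zero. Integrating over $k'$ in Eq. (2) shows that this lattice has a QPT at finite $N$, with

$$
\lim_{N\to\infty}NU_c(N,0)=-2\left[\int_0^\pi\frac{dk/\pi}{\sqrt{t_0^2-3t_1^2+2t_0t_1\cos k}}\right]^{-1}.\tag{6}
$$

This reduces to $-2t_0$ as $t_1\to0$.

In the proofs we take $T>0$ and compute $\chi_\Delta$, $\Delta$ and $m_*$ with the spectrum of the finite torus. They converge to the values above wherever we use them. Positive constants $c,C$ do not depend on $N$ or $L$. Under the stated hypotheses they are also uniform as $T\to0$, which gives the ground state results.

*Large-N free energy.* For a field $\phi=(\phi_x)$, the quadratic Hamiltonian $K-N\sum_x(\phi_xm_x-\phi_x^2/2g)$ has free energy $N\mathcal G(\phi)$, where

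$$
\mathcal G(\phi)=\sum_x\frac{\phi_x^2}{2g}-\mathrm{Tr}\,f\big((t+\varepsilon\phi)^2\big),\qquad f(s)=T\ln\Big(2\cosh\frac{\sqrt s}{2T}\Big).
$$

Here $\varepsilon$ and $\phi$ act as diagonal matrices. Let $\mathcal G_*$ be the value at $\phi_x\equiv\Delta$. For $Q\subset\Lambda$, put

$$
\mathcal E_Q(m)=\sum_{x\in Q}(m_x^2-m_*^2)^2+\sum_{\langle xy\rangle\subset Q}(m_x-m_y)^2.
$$

The second sum runs over nearest-neighbor bonds, and is omitted if the hopping graph is disconnected. We first show that for $|\phi_x|\le2g$,

$$
\mathcal G(\phi)\ge\mathcal G_*+c\,\mathcal E_\Lambda(\phi/g).\tag{7}
$$

This is a quantitative form of the concavity argument of Kennedy and Lieb [13], also used for the static Holstein model [14].

In terms of fermionic Matsubara frequencies, $f'(s)=\frac T2\sum_\omega(\omega^2+s)^{-1}$. Hence $f''\le-2c$ on bounded intervals of $[0,\infty)$, uniformly at low $T$. Set $Y=t^2+\Delta^2$ and $D=(t+\varepsilon\phi)^2-Y$. Klein's inequality gives

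$$
\mathrm{Tr}\,f(Y+D)\le\mathrm{Tr}\,f(Y)+\mathrm{Tr}\,f'(Y)D-c\,\mathrm{Tr}\,D^2.
$$

The entries of $D$ are $D_{xx}=\phi_x^2-\Delta^2$ and $D_{xy}=\varepsilon_xt_{xy}(\phi_x-\phi_y)$ for $x\ne y$. The matrix $f'(Y)$ does not connect the two sublattices, and its diagonal entries equal $\chi_\Delta/2$. Therefore

$$
\mathcal G(\phi)-\mathcal G_*\ge\frac{1-g\chi_\Delta}{2g}\sum_x(\phi_x^2-\Delta^2)+c\,\mathrm{Tr}\,D^2.
$$

The first term vanishes if $\Delta>0$ and is nonnegative if $\Delta=0$. On a connected periodic lattice, each nearest-neighbor pair is joined by a hopping path of bounded length. Thus $\mathrm{Tr}\,D^2\ge c\,\mathcal E_\Lambda(\phi/g)$, which proves Eq. (7).

We now transfer this bound to the fermions, with an error confined to a region $R\supset Q$. Given signs $s_x=\pm1$, keep the interaction inside $R$ and linearize it outside:

$$
H_{R,s}=H+\frac{gN}2\sum_{x\notin R}(s_xm_x-m_*)^2.
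$$

We claim that every state $\rho$, with von Neumann entropy $S(\rho)$, satisfies

$$
\mathrm{Tr}\,\rho H_{R,s}-TS(\rho)\ge N\mathcal G_*+cN\,\mathrm{Tr}\,\rho\,\mathcal E_Q(m)-C|R|\ln N.\tag{8}
$$

Let $\eta=N^{-1/2}$. For integers $j$, put $a_j(m)=\cos[\frac\pi2(m/\eta-j)]$ when $|m-j\eta|\le\eta$, and zero otherwise. Since $\sum_ja_j^2=1$, the operators $\prod_{x\in R}a_{j_x}(m_x)$ define a measurement. Call its outcome probabilities $p_{\mathbf j}$ and its conditional states $\rho_{\mathbf j}$. It has three properties.

1. On average it preserves every function of the densities. It multiplies a hopping term touching $R$ by at most two factors $\sum_ja_j(m)a_j(m\pm1/N)=1-O(1/N)$. The mean kinetic energy therefore changes by at most $C|R|$.
2. The averaged map is unital, so $S(\rho)\le S(\sum p_{\mathbf j}\rho_{\mathbf j})\le\sum p_{\mathbf j}S(\rho_{\mathbf j})+C|R|\ln N$.
3. Put $\phi_x=gj_x\eta$ in $R$ and $\phi_x=s_x\Delta$ outside. On the support of $\rho_{\mathbf j}$ we have $|m_x-\phi_x/g|\le\eta$ in $R$. Replacing $H_{R,s}$ by the quadratic Hamiltonian with field $\phi$ then costs at most $g|R|/2$, and $\mathcal E_Q(m)\le2\mathcal E_Q(\phi/g)+C|R|/N$.

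Apply the Gibbs variational principle and Eq. (7) to each $\rho_{\mathbf j}$, and average. This gives Eq. (8).

Write $\mathcal F(\rho)=\mathrm{Tr}\,\rho H-TS(\rho)$, and let $F(H)$ be its minimum. Let $\omega$ be the Gibbs state of $K-N\Delta\sum_xm_x$. In $\omega$, each $m_x$ has mean $\Delta\chi_\Delta=m_*$ and variance at most $1/(4N)$. Moreover,

$$
F(H)\le\mathcal F(\omega)=N\mathcal G_*-\frac{gN}2\sum_x\mathrm{Tr}\,\omega(m_x-m_*)^2.\tag{9}
$$

Equation (8) with $Q=R=\Lambda$ now yields $\langle\mathcal E_\Lambda\rangle\le C|\Lambda|\delta_N^2$. By periodicity, each site term and each bond term has expectation at most $C\delta_N^2$. This proves (a).

*Normal phase.* Part (a) shows only that the order parameter is small. To exclude order, we derive a self-consistency equation whose error is proportional to the order parameter itself.

Add the field $h\ge0$ and put $\mu_{x\sigma}=\varepsilon_x(c^\dagger_{x\sigma}c_{x\sigma}-1/2)$. Up to a constant, the Hamiltonian is

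$$
K-h\sum_{x,\sigma}\mu_{x\sigma}-\frac gN\sum_x\sum_{\sigma<\sigma'}\mu_{x\sigma}\mu_{x\sigma'}.\tag{10}
$$

For the first flavor write $c_x=c_{x1}$, $\bar c_x=\varepsilon_xc^\dagger_{x1}$ and $\mu_x=\mu_{x1}$. This flavor moves in the field $\Phi_x=h+(g/N)\sum_{\sigma\ne1}\mu_{x\sigma}$. By the equivalence of sites, the quantities

$$
M=\langle\mu_x\rangle=\langle m_x\rangle,\qquad\bar\Phi=\langle\Phi_x\rangle=h+g(1-1/N)M,\qquad\gamma^2=\langle\Phi_x^2\rangle
$$

do not depend on $x$.

Let $u=(x,\tau)$ and $v$ denote points in space and imaginary time, and let $\mathsf T$ denote time ordering. The operator $\mathcal D=\varepsilon(t-\partial_\tau)$ on antiperiodic functions is real and antisymmetric, and so is the free propagator $\Gamma=\mathcal D^{-1}$. The equations of motion read $\mathcal Dc=-\Phi c$ and $\mathcal D\bar c=\Phi\bar c$. Define

$$
G(u,v)=\langle\mathsf T\bar c(v)c(u)\rangle,\qquad W(u,v)=\langle\mathsf T\Phi(u)\Phi(v)\bar c(v)c(u)\rangle,
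$$

and let $G^\Phi(u,v)=\langle\mathsf T\Phi(u)\bar c(v)c(u)\rangle$. Including the jumps at equal times, the equations of motion give $\mathcal DG=1-G^\Phi$ and $G^\Phi\mathcal D=\bar\Phi-W$. Hence

$$
G=\Gamma-\bar\Phi\,\Gamma^2+\Gamma W\Gamma.
$$

At coinciding points, $G-\Gamma$ equals $M$. Also $-\Gamma^2(u,u)=\chi_0$, because $-\mathcal D^2=t^2-\partial_\tau^2$. Thus

$$
M=\chi_0\bar\Phi-\iint dv\,dv'\,\Gamma(u,v)\Gamma(u,v')W(v,v'),\tag{11}
$$

where the integrals include sums over sites. Only the symmetric part of $W$ contributes. It equals $\frac14\langle\mathsf T\Phi(u)\Phi(v)(P_+-P_-)\rangle$, with

$$
P_\pm=\mu(u)+\mu(v)\pm[\bar c(u)c(v)+\bar c(v)c(u)].
$$

We bound this quantity through Lee-Yang zeros, an idea that goes back to Newman [15]. A Lee-Yang theorem for Hubbard models is proved in Ref. [16], and stable polynomials are also used in Ref. [10]. We need the following version with insertions. For $u,v$ at distinct times,

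$$
\big\langle\mathsf T\,[1+\lambda_1\Phi(u)][1+\lambda_2\Phi(v)][1+\lambda_3P_\pm]\big\rangle\ne0\quad\text{if all }\mathrm{Re}\,\lambda_i>0.\tag{12}
$$

Call a polynomial stable if it has no zero when all its variables have positive real part. The Lieb-Sokal lemma [17, Proposition 2.2] states that if $p$ and $q$ are stable, then $q(\partial)p$ is stable or identically zero.

Apply Trotter's formula to Eq. (10), with step $\tau_0$. Up to a positive factor, the left side of Eq. (12) is a limit of free time-ordered expectations. These contain the three displayed factors, together with factors $1+\tau_0h\mu_{x\sigma}$ and $1+\tau_0(g/N)\mu_{x\sigma}\mu_{x\sigma'}$ at the mesh times. Give every occurrence of a $\mu$, and the operator $P_\pm$, its own label $X_i$, and fix an order at equal times.

The product of all factors is then $q(X)$, with $q$ affine in each variable and $q(0)=1$. Each factor is stable, since a product of two numbers with positive real part is never $-1$. So $q$ is stable.

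Every $X_i$ is a single fermion bilinear with zero self-contraction. In particular, $P_\pm$ is the bilinear formed from $\bar c(u)\pm\bar c(v)$ and $c(u)\pm c(v)$. Wick's theorem gives

$$
p(z)=\Big\langle\mathsf T\prod_i(1+z_iX_i)\Big\rangle_{\rm free}=\det\big[1+\mathrm{diag}(z)\hat\Gamma\big],
$$

where the contraction matrix $\hat\Gamma$ is real and antisymmetric because $\Gamma$ is. If all $\mathrm{Re}\,z_i>0$, then $\mathrm{diag}(1/z)+\hat\Gamma$ has positive definite Hermitian part. Hence $p$ is stable.

The polynomial $q(\partial)p$ has the same top-degree part as $p$, so it is stable too. Its value at $z=0$ is the required free expectation. Let $z\to0$ and $\tau_0\to0$. The limit does not vanish at $\lambda=0$, so Hurwitz's theorem proves Eq. (12).

Now take $\lambda=\zeta(1/\gamma,1/\gamma,1)$. The left side of Eq. (12) becomes a real polynomial $1+b_1\zeta+b_2\zeta^2+b_3\zeta^3$ without zeros in $\mathrm{Re}\,\zeta>0$. It factors as $(1+r_1\zeta)(1+r_2\zeta+r_3\zeta^2)$ with all $r_i\ge0$. This gives the Routh-Hurwitz inequality

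$$
0\le b_3\le b_1b_2.
$$

Letting $\lambda_1,\lambda_2\to0$ in Eq. (12) shows that $\langle\mathsf TP_\pm\rangle\ge0$. These two expectations sum to $4M$, so $b_1\le2\bar\Phi/\gamma+4M$.

For $b_2$ we use the bound $|\langle A(\tau)B\rangle|\le n(A)n(B)$ for $0\le\tau\le\beta$, where $n(A)^2=\max(\langle AA^\dagger\rangle,\langle A^\dagger A\rangle)$. It follows from the Cauchy-Schwarz inequality in the energy basis. It gives $|\langle\mathsf T\Phi\Phi\rangle|\le\gamma^2$ and $|\langle\mathsf T\Phi P_\pm\rangle|\le3\gamma$, so $b_2\le7$. Consequently,

$$
0\le\langle\mathsf T\Phi(u)\Phi(v)P_\pm\rangle\le14\gamma(\bar\Phi+2\gamma M).
$$

With $J=\sup_u\int dv\,|\Gamma(u,v)|$, Eq. (11) becomes

$$
|M-\chi_0\bar\Phi|\le\tfrac72J^2\gamma\,(\bar\Phi+2\gamma M).\tag{13}
$$

This inequality holds for every $N\ge2$, $g>0$, $T>0$ and $h\ge0$.

It remains to bound $J$ and $\gamma$. For a time difference $0<\tau<\beta$, one has $\Gamma=-e^{\tau t}(1+e^{\beta t})^{-1}\varepsilon$. Its Fourier transform is analytic in a strip, so it decays exponentially in space, and $J$ is bounded uniformly in $L$. If $t$ is gapped, the strip does not depend on $T$ at low temperature, and there is a further factor $e^{-c\min(\tau,\beta-\tau)}$. Then $J$ is also bounded as $T\to0$.

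For $\gamma$, choose $g_2$ with $g\le g_1<g_2<1/\chi_0$. Apply Eq. (8) at coupling $g_2$, with $R=\Lambda$, to the Gibbs state at coupling $g$ and $h=0$. Since $\Delta=0$ at both couplings, Eq. (9) gives

$$
(g_2-g)\frac N2\sum_x\langle m_x^2\rangle\le C|\Lambda|\ln N.
$$

Thus $\gamma\le C\delta_N$ at $h=0$.

Divide Eq. (13) by $h$ and let $h\to0$ at fixed $L$, where $\chi$ is finite. We find

$$
|(1-g\chi_0)\chi-\chi_0|\le C\delta_N(1+\chi).
$$

For large $N$ this bounds $\chi$ and proves the first part of Eq. (3).

Finally let $O=N\sum_xm_x$. Then $\int_0^\beta\langle O(\tau)O\rangle d\tau=N|\Lambda|\chi$, and $\langle[O,[H,O]]\rangle\le CN|\Lambda|$. As in Ref. [18], the spectral representation and the inequality $\frac E2\coth\frac E{2T}\le T+\frac{|E|}2$ give

$$
\langle O^2\rangle\le TN|\Lambda|\chi+CN|\Lambda|\sqrt\chi.
$$

This completes the proof of (b).

*Symmetry broken phase.* We now assume the hypotheses of (c), so that $m_*$ is bounded away from zero. We bound the free energy cost of a domain wall, convert this cost into a probability, and sum over walls.

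A *pattern* consists of angles $\theta_x\in[0,\pi/2]$ and signs $s_x=\pm1$. Its support is $R=\{\theta>0\}$ and its core is $Q=\{\theta=\pi/2\}$. Define the penalty

$$
\mathcal P(m)=\sum_{x\in R\setminus Q}(s_xm_x-m_*)^2+\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2+\#\{\langle xy\rangle\not\subset Q:s_x\ne s_y\}.
$$

We claim that there are constants $c_1,C_1,C$, independent of the pattern, such that

$$
F(H-A)\ge F(H)-C|R|\ln N,\qquad A=N(c_1\mathcal E_Q-C_1\mathcal P).\tag{14}
$$

The idea is to exchange the core with a mean-field state through a beam splitter. This is a two-copy form of localization in Fock space [19].

Let $\rho$ be the Gibbs state of $H-A$, carried by fermions $c$. Introduce a second copy $a$ of the fermions in the state $\omega$. A tilde will denote the particle-hole transformation applied on the sites where $s_x=-1$. For each flavor, define new canonical fermions $c'$ and $c''$ by

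$$
c'_x=\cos\theta_x\,\tilde c_x+\sin\theta_x\,a_x,\qquad\tilde c''_x=\sin\theta_x\,\tilde c_x-\cos\theta_x\,a_x.
$$

In the core, $c'=a$ and $c''=c$, whatever the signs. Let $\rho'$ and $\rho''$ be the restrictions of $\rho\otimes\omega$ to the two new sets of fermions. We compare inputs and outputs term by term, using that every expectation odd in $a$ vanishes.

1. Subadditivity for even fermionic states [20] gives $S(\rho')+S(\rho'')\ge S(\rho)+S(\omega)$.
2. On a bond with $s_x=s_y$, the total hopping energy is multiplied by $\cos(\theta_x-\theta_y)$. On a bond inside $Q$ it is unchanged. On any other bond it changes by at most $CN$.
3. On each site, $m'+\tilde m''=\tilde m+m^a$ and $m'-\tilde m''=\cos2\theta\,(\tilde m-m^a)+I$, where $I$ is Hermitian and odd in $a$. Squaring and adding gives

$$
\langle m'^2+m''^2\rangle\ge\langle m^2+(m^a)^2\rangle-\tfrac12\sin^22\theta\Big[\langle(sm-m_*)^2\rangle+\frac1{4N}\Big].
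$$

Together these imply

$$
\mathcal F(\rho')+\mathcal F(\rho'')\le\mathcal F(\rho)+\mathcal F(\omega)+C_1N\,\mathrm{Tr}\,\rho\mathcal P+C|R|.\tag{15}
$$

Outside $R$ we have $s_xm''_x=m^a_x$. The terms $(s_xm_x-m_*)^2$ in $H_{R,s}$ therefore have the same expectations in $\rho''$ as the corresponding terms in Eq. (9). They cancel in the difference $\mathcal F(\rho'')-\mathcal F(\omega)$, so no error of order $|\Lambda|$ remains. Since $c''=c$ in $Q$, Eq. (8) gives

$$
\mathcal F(\rho'')-\mathcal F(\omega)\ge c_1N\,\mathrm{Tr}\,\rho\,\mathcal E_Q-C|R|\ln N.
$$

Inserting this and $\mathcal F(\rho')\ge F(H)$ into Eq. (15) proves Eq. (14).

Next we convert Eq. (14) into a probability, by a thermal version of exponential localization [21]. Related tail bounds appear in Refs. [10,22]. The operator $A$ is a function of the densities in $R$, and one hop changes it by at most a constant. We claim that for all sufficiently small $\lambda>0$,

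$$
\ln\langle e^{\lambda A}\rangle\le\lambda\big[F(H)-F(H-A)+C\lambda^2N|R|\big].\tag{16}
$$

For $\lambda<\beta$, Hölder's inequality for Schatten norms gives

$$
\langle e^{\lambda A}\rangle\le e^{\lambda F(H)}\,\|e^{\lambda A}e^{-\lambda H}\|_{\beta/\lambda}.
$$

The product $e^{\lambda A}e^{-\lambda H}$ is the time-ordered exponential of $A-H_\tau$ over $0\le\tau\le\lambda$, where $H_\tau=e^{\tau A}He^{-\tau A}$. The Hermitian part $\mathrm{Re}\,H_\tau$ differs from $H$ only on hops touching $R$. Each such hop is multiplied by $\cosh(\tau\,\delta A)$, where $\delta A$ is the change of $A$. Hence $\|\mathrm{Re}\,H_\tau-H\|\le C\lambda^2N|R|$.

Split the ordered exponential into $k$ Trotter steps, each the product of a unitary and $e^{(\lambda/k)(A-\mathrm{Re}H_\tau)}$. The latter factor has Schatten norm of index $k\beta/\lambda$ at most

$$
\exp\Big\{\frac\lambda k\big[-F(H-A)+C\lambda^2N|R|\big]\Big\}.
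$$

Hölder's inequality and the limit $k\to\infty$ prove Eq. (16).

The densities commute, so the Gibbs state assigns them a joint probability distribution. Fix $\kappa>0$ and choose $\lambda$ with $C\lambda^2\le\kappa/4$. For large $N$, Eqs. (14) and (16) and Markov's inequality give

$$
\mathrm{Prob}\,(A\ge\kappa N|R|)\le e^{-\lambda\kappa N|R|/2}\quad\text{for every pattern.}\tag{17}
$$

The rest of the argument concerns classical configurations $(m_x)$. We use coarse-grained contours, as for Kac interactions [23]. Let $\xi_x$ be the sign of $m_x$, taken positive at zero, and put

$$
e_x=(m_x^2-m_*^2)^2+\sum_{y\sim x}(m_x-m_y)^2.
$$

Then $(\xi_xm_x-m_*)^2\le e_x/m_*^2$. If a neighbor $y$ has $\xi_y\ne\xi_x$, then $|m_x-m_y|\ge|m_x|$, so $e_x\ge c_0$ for a constant $c_0>0$.

Divide the torus into cubic blocks of side $\ell$. Two blocks *touch* if they share at least a corner. Let $B^+$ be the union of a block $B$ and the blocks touching it, and let $S_B$ be the majority value of $\xi$ in $B$, with ties counted as $+1$. Call $B$ *bad* if $\sum_{x\in B^+}e_x>\alpha\ell^{d-1}$, and *good* otherwise.

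In a cubic grid, a set of $k$ sites filling at most half of the cube has at least $k^{1-1/d}$ boundary edges inside the cube [24]. If $B$ is good, $B^+$ contains at most $C\alpha\ell^{d-1}$ bonds on which $\xi$ changes sign. It therefore contains at most $C\alpha^{d/(d-1)}\ell^d$ minority sites. For small $\alpha$, all blocks of $B^+$ then have the same majority sign. In particular, two touching blocks with opposite signs are both bad.

A *contour* is a component, under touching, of the union of the sets $B^+$ with $B$ bad. Let $\mathcal C$ be a union of contours, with $|\mathcal C|$ blocks. Its *collar* consists of the other blocks that touch it, all of which are good. Call $\mathcal C$ *admissible* if there is a block sign function $\hat S$ that equals $S$ on $\mathcal C$ and its collar, and changes sign across a face only when both blocks lie in $\mathcal C$.

To an admissible $\mathcal C$ we associate patterns. Let $r(x)$ be the maximum-norm distance from $x$ to the sites of $\mathcal C$, and let $w=\lfloor\sqrt\ell\rfloor$. For an integer $1\le j\le\ell/2$, set

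$$
\theta_x=\frac\pi2\min\Big\{1,\frac{(j+w-r(x))_+}w\Big\},\qquad s_x=\begin{cases}\xi_x,&r(x)\le j+w,\\ \hat S_{B(x)},&r(x)>j+w,\end{cases}
$$

where $B(x)$ is the block containing $x$.

The core contains $\mathcal C$ and its neighboring sites. At least $3^{-d}|\mathcal C|$ blocks of $\mathcal C$ are bad, and each site lies in $3^d$ of the sets $B^+$. Hence

$$
\mathcal E_Q\ge\tfrac12\,9^{-d}\alpha\,\ell^{d-1}|\mathcal C|.\tag{18}
$$

For large $\ell$, the layer $j\le r\le j+w+1$ lies in the collar. Beyond it, $s$ has no sign changes. Thus

$$
\mathcal P\le C\sum_{j\le r(x)\le j+w}(e_x+w^{-2})+C\,\#\{x:r(x)=j+w,\ \xi_x\ne S_{B(x)}\}.
$$

We average over $j$, following De Giorgi's slicing method. A site enters the sum for at most $w+1$ values of $j$, and the last term for at most one. The collar has at most $3^d|\mathcal C|$ blocks, all good. So for some $j$,

$$
\mathcal P\le C\ell^{d-1}|\mathcal C|\Big(\frac{\alpha w}\ell+\frac1w+\alpha^{d/(d-1)}\Big).\tag{19}
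$$

Choose $\alpha$ small and then $\ell$ large and even. Equations (18) and (19) give $C_1\mathcal P\le c_1\mathcal E_Q/2$. Since $\ell^d|\mathcal C|\le|R|\le(3\ell)^d|\mathcal C|$, it follows that $A\ge\kappa N|R|$ for a fixed $\kappa>0$.

For given $\mathcal C$, the pattern is determined by $j$ and by the signs $\xi_x$ in $\mathcal C$ and its collar. There are at most $\ell\,2^{(3\ell)^d|\mathcal C|}$ possibilities. Summing Eq. (17) over them, we obtain for large $N$ and some $\kappa'>0$

$$
\mathrm{Prob}\,(\mathcal C\text{ is an admissible union of contours})\le e^{-\kappa'N|\mathcal C|}.\tag{20}
$$

It remains to check admissibility on the torus. Call a contour *small* if it fits in a cube of side $L/2$, and *large* otherwise.

For a small contour $\mathcal C$, label a face by $S_BS_{B'}$ if its two blocks lie in $\mathcal C$, and by $+1$ otherwise. The product of labels around any elementary square of blocks is $+1$: if one label is negative, then all four blocks lie in $\mathcal C$. The product is also $+1$ along $d$ coordinate loops that avoid the cube, and these exist because $d\ge2$. The labels are therefore of the form $S^{\mathcal C}_BS^{\mathcal C}_{B'}$. We normalize $S^{\mathcal C}$ to be $+1$ outside the smallest box containing $\mathcal C$. The product $S^{\mathcal C}S$ is constant on $\mathcal C$ and its collar, which together are connected through faces. Hence $\mathcal C$ is admissible.

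Now put

$$
\tilde S=S\prod_{\mathcal C\ \rm small}S^{\mathcal C}.
$$

This function changes sign only inside large contours. Each factor $S^{\mathcal C}$ is constant on a large contour and its collar. The constant is $+1$, because a large contour cannot fit in the box of $\mathcal C$. Thus the union of all large contours is admissible, with $\hat S=\tilde S$.

At most $C^p$ connected sets of $p$ blocks contain a given block, and a large contour has more than $L/2\ell$ blocks. By Eq. (20), the probability that any large contour exists is at most

$$
\exp\Big[(L/\ell)^d\sum_{p>L/2\ell}(Ce^{-\kappa'N})^p\Big]-1.
$$

For large $N$ this tends to zero as $L\to\infty$. The probability that a given block lies in the box of a small contour is at most

$$
\sum_{p\ge1}(2p+1)^d(Ce^{-\kappa'N})^p=O(e^{-\kappa'N}).
$$

Outside these events, $\tilde S$ is constant and $S_{B(x)}=S_{B(y)}$, however far apart $x$ and $y$ are.

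Finally, $\xi$ is constant on $B(x)$ unless $\sum_{z\in B(x)}e_z\ge c_0$. The proof of (a) gave $\langle e_z\rangle\le C\delta_N^2$, so this exception has probability $O(\delta_N^2)$. Therefore

$$
\mathrm{Prob}\,(\xi_x\ne\xi_y)\le C\delta_N^2,\qquad\langle(|m_x|-m_*)^2\rangle\le C\delta_N^2.
$$

These two bounds imply Eq. (4) and complete the proof of the theorem.

*Entanglement entropy.* On a connected lattice with equal sublattices and $N\ge3$, Yoshida and Katsura proved that there are at most two independent ground states, all half-filled SU(N) singlets [9]. The bound (a) therefore holds in each ground state, with at most twice the constant.

By symmetry, the reduced state of one site is maximally mixed in each $n$-particle subspace, whose dimension is $\binom Nn$. If $p_n$ is the weight of that subspace, the entanglement entropy of the site in bits is

$$
S_{\rm site}=-\sum_np_n\log_2p_n+\sum_np_n\log_2\binom Nn.
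$$

The first sum is at most $\log_2(N+1)$. By (a), $|n/N-1/2|$ converges in probability to $m_*$. Taking $L\to\infty$ and then $N\to\infty$, we obtain

$$
\frac{S_{\rm site}}N\to-\sum_\pm\Big(\frac12\pm m_*\Big)\log_2\Big(\frac12\pm m_*\Big).\tag{21}
$$

The entropy is thus $N-o(N)$ for all $g\chi_0\le1$, including the critical point, and its slope in $N$ decreases once $m_*>0$. This extends the two-site value $S=N$, computed at $U=0$ in Ref. [3], to every attractive coupling and to extended lattices.

*Discussion and Outlook.* The LMG transition of the SU(N) dimer survives when dimers are coupled into a lattice, and it then occurs at finite $N$. Equation (5) locates the transition on a broad class of bipartite lattices. Equations (3) and (4) give the susceptibility on one side and the order parameter on the other, with errors uniform in the volume.

The threshold $N_0$ depends on the distance to the phase boundary. We have not optimized it, and we do not claim that it lies within the experimental range $N\le36$. The theorem also leaves open the nature of the finite-$N$ transition inside the shrinking window around $g\chi_0=1$.

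Two ground state problems remain. On the honeycomb and $\pi$-flux lattices, (c) applies at $T=0$, but the Dirac points make $J$ diverge, so we obtain only an upper bound on $|U_c|$ there. For chains, (a) and (b) apply, while ground state order would require contours extended in imaginary time.
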